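\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}[definition]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\bf\Large Thresholds for hypergraphs without non-trivial intersecting subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a theorem of F\"uredi and \"Ozkahya, Liu proved that for $n\ge n_0(k,d)$ the full star is the only largest $k$-graph on $n$ vertices without an $(\vec a,d)$-$\Delta$-system. His bound on $n_0(k,d)$ is at least exponential, and he asked for the true value. We prove that $n_0(k,d)=O(kd^2)$ and $n_0(k,d)=\Omega(kd+k^{1/2}d^{3/2}+d^2/k)$. Thus the threshold is linear in $k$ for every fixed $d$, and quadratic in $d$ for every fixed $k$.

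Liu's theorem settled a conjecture of Mubayi and Verstra\"ete on $k$-graphs without a non-trivial intersecting subgraph of size $d+1$. We show that the threshold in this conjecture is $\Theta(kd^{1/(k-3)})$ for all $d\ge k\ge4$.
\end{abstract}

\section{Introduction}
Throughout, $[n]=\{1,\ldots,n\}$, and $\binom Vk$ is the family of $k$-element subsets of $V$. A hypergraph is identified with its edge set. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. A \emph{star} is a hypergraph with a vertex that lies in every edge.

A hypergraph is \emph{$r$-wise-intersecting} if any $r$ of its edges, not necessarily distinct, share a vertex. It is \emph{non-trivial} if it is not a star. For $r=2$ we just say \emph{intersecting}. A \emph{$d$-simplex} is a non-trivial $d$-wise-intersecting hypergraph with $d+1$ edges.

Chv\'atal \cite{Ch} conjectured that for $k>d\ge2$ and $n\ge(d+1)k/d$, a largest $k$-graph on $[n]$ with no $d$-simplex is a star. After work of Frankl and F\"uredi \cite{FF}, Mubayi and Verstra\"ete \cite{MV}, Keller and Lifshitz \cite{KL} and Currier \cite{Cu}, among others, a proof of the whole conjecture was recently given by Huang \cite{Hu}; see also Wu and Feng \cite{WF}. These results forbid subgraphs with at most $k$ edges. For larger subgraphs the following was proposed.

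\begin{conjecture}[Mubayi and Verstra\"ete \cite{MV}]\label{conj}
For $d\ge k\ge4$ and large $n$, every $\cH\subset\binom{[n]}k$ with no non-trivial intersecting subgraph of size $d+1$ has at most $\binom{n-1}{k-1}$ edges, and only stars attain this bound.
\end{conjecture}

Liu \cite{Liu} proved the conjecture by finding a subgraph of a very specific shape.

\begin{definition}
Let $d\ge p\ge2$, and let $\vec a=(a_1,\ldots,a_p)$ consist of positive integers with sum $k$. An $\vec a$-partition of a $k$-set $E$ is a partition $E=A_1\cup\dots\cup A_p$ with $|A_i|=a_i$. An $(\vec a,d)$-$\Delta$-system consists of a $k$-set $E$, called the host, and $k$-sets
\[
(E\setminus A_i)\cup B_i^j\qquad(i\in[p],\ j\in[b_i]),
\]
where $(A_1,\ldots,A_p)$ is an $\vec a$-partition of $E$, the $b_i$ are positive integers with sum $d$, and the sets $B_i^j$ are disjoint from each other and from $E$.
\end{definition}

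Such a system has $d+1$ edges, and for $p\ge3$ it is non-trivial $(p-1)$-wise-intersecting. The systems with $d=p$ are the $\vec a$-clusters of F\"uredi and \"Ozkahya \cite{FO}, who proved that case of the next theorem.

\begin{theorem}[Liu \cite{Liu}]\label{thm:liu}
Let $k>p\ge2$ and $d\ge p$, and let $\vec a$ be as above. If $n\ge n_0(k,d)$ and $\cH\subset\binom{[n]}k$ has no $(\vec a,d)$-$\Delta$-system, then $|\cH|\le\binom{n-1}{k-1}$, and equality forces $\cH$ to be a star.
\end{theorem}

From now on $n_0(k,d)$ is the least integer for which this holds for all admissible $p$ and $\vec a$. The proofs in \cite{FO,Liu} use the delta-system method. Liu notes that the resulting bound is at least exponential in $k$ and $d$, and asks for the value of $n_0(k,d)$. We know of no later improvement, even for $d=p$. Kalai's conjecture on tight trees, which is now a theorem (see \cite{MV26}), gives $|\cH|\le\bigl(1+\frac{d-p}k\min_ia_i\bigr)\binom n{k-1}$ for all $n$, but this is always larger than $\binom{n-1}{k-1}$.

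Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k>p\ge2$, $d\ge p$ and $n\ge Ckd^2$, and let $\vec a=(a_1,\ldots,a_p)$ consist of positive integers with sum $k$. If $\cH\subset\binom{[n]}k$ has no $(\vec a,d)$-$\Delta$-system, then $|\cH|\le\binom{n-1}{k-1}$, and equality forces $\cH$ to be a star.
\end{theorem}

In particular, the theorem of F\"uredi and \"Ozkahya holds for $n\ge Ckp^2$. Neither the exponent of $k$ nor the exponent of $d$ can be lowered.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $k\ge3$ and $d\ge2$,
\[
n_0(k,d)\ge c\left(kd+k^{1/2}d^{3/2}+\frac{d^2}{k}\right).
\]
\end{theorem}

\textbf{Remark:} Together these theorems give $n_0(k,d)=\Theta_d(k)$ and $n_0(k,d)=\Theta_k(d^2)$. They do not determine the order of $n_0(k,d)$ when $k$ and $d$ both tend to infinity. We expect that the lower bound is the true order, but we have not proved this.

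For non-trivial $(p-1)$-wise-intersecting subgraphs the threshold is much lower, and we can find its order in both $k$ and $d$. The case $p\le d<k$ is covered by the simplex theorem, so we take $d\ge k$.

\begin{theorem}\label{thm:int}
Let $d\ge k>p\ge3$ and $n>k$.
\begin{itemize}
\item[(1)] Suppose that $d\le\frac1{2(k-p+1)}\binom{n-p+1}{k-p}$, which holds whenever $n\ge4kd^{1/(k-p)}$. If $\cH\subset\binom{[n]}k$ has no non-trivial $(p-1)$-wise-intersecting subgraph of size $d+1$, then $|\cH|\le\binom{n-1}{k-1}$, and equality forces $\cH$ to be a star.
\item[(2)] If $d\ge k^p\binom{n-p+1}{k-p}$, then some $\cH\subset\binom{[n]}k$ with no such subgraph has more than $\binom{n-1}{k-1}$ edges.
\end{itemize}
\end{theorem}

Part (2) applies whenever $k<n\le\frac{k-p}{e}(d/k^p)^{1/(k-p)}$. So the least $n>k$ from which the conclusion of (1) always holds is $\Theta_p(kd^{1/(k-p)})$. For $p=3$, this says that the threshold in Conjecture~\ref{conj} is $\Theta(kd^{1/(k-3)})$, with absolute constants.

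From \cite{FO,Liu} we keep the weight function $\omega$ defined below and the use of Hall's condition. We combine them with an exact count of $(k-1)$-sets of degree one, which goes back to Currier \cite{Cu}. In place of the delta-system method we look for the sets $B_i^j$ in random colour classes, a device familiar from work on sunflowers \cite{ALWZ}. The main step is to bound the failures of this search in terms of the distance of $\cH$ from a star. This yields the exact result without a separate stability theorem.

Section 2 contains the constructions for Theorems~\ref{thm:lower} and~\ref{thm:int}(2). Section 3 collects the lemmas, and Section 4 completes the proofs of Theorems~\ref{thm:int}(1) and~\ref{thm:main}.

\section{Constructions}
Given $\cF\subset\binom{[n]}k$ and $t\le n$, sort the edges of $\cF$ by the sum of their vertices modulo $n$, and let $\cF[t]$ be the union of the $t$ largest classes. Then $|\cF[t]|\ge t|\cF|/n$, and every $(k-1)$-set lies in at most $t$ edges of $\cF[t]$. Note also that $\binom{n-1}{k-1}=\frac kn\binom nk$.

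\begin{proposition}\label{prop:lower}
In each of the following cases there is a $k$-graph on $n$ vertices with more than $\binom{n-1}{k-1}$ edges and no $(\vec a,d)$-$\Delta$-system.
\begin{itemize}
\item[(1)] $\vec a=(\lceil k/2\rceil,\lfloor k/2\rfloor)$ and $n=k+d\lfloor k/2\rfloor-1$.
\item[(2)] $\vec a=(k-1,1)$, $d\ge512k$ and $n=\lfloor\sqrt{kt^3}/4\rfloor$, where $t=\lfloor d/2\rfloor$.
\item[(3)] $\vec a=(2,1,\ldots,1)$, $d\ge4k^3$ and $n=2k\ell^2$, where $\ell$ is a prime with $\frac d{4k}\le\ell\le\frac d{2k}$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Every system has more than $n$ vertices, so the complete $k$-graph works.

(2) Let $\cF$ consist of the $k$-sets with exactly two vertices in $[t]$. Since $n\ge4kt$,
\[
\frac{|\cF|}{\binom nk}=\binom k2\frac{t(t-1)}{n(n-1)}\prod_{i=0}^{k-3}\frac{n-t-i}{n-2-i}\ge\frac{k^2t^2}{12n^2}.
\]
So $\cF[t]$ has density at least $k^2t^3/(12n^3)>k/n$. Suppose that it contains a system. The $b_1+1$ disjoint sets $A_1,B_1^1,\ldots,B_1^{b_1}$ all meet $[t]$, and the $(k-1)$-set $A_1$ lies in $b_2+1$ edges. Hence $d+2\le2t$, which is false.

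(3) Here, as in the lower bounds for sunflowers in \cite{BBS}, we place the edges inside blocks that overlap little. The vertex set is $[2k]\times\mathbb F_\ell\times\mathbb F_\ell$. The edges are the sets $\{(j_i,\alpha_i,P(\alpha_i)):i\in[k]\}$, where $\alpha_1,\ldots,\alpha_k$ are distinct and $P$ is a polynomial of degree at most $k-3$. As $\ell\ge k^2$, the number of edges is
\[
\ell^{k-2}\binom\ell k(2k)^k>\frac{\ell^{2k-2}(2k)^k}{2\cdot k!}=\frac{n^{k-1}}{(k-1)!}\ge\binom{n-1}{k-1}.
\]
Every edge of a system shares at least $k-2$ vertices with the host, so it comes from the same polynomial. The system thus spans at most $2k\ell\le d$ vertices, which is impossible.
\end{proof}

Theorem~\ref{thm:lower} follows, because $k^{1/2}d^{3/2}=O(kd)$ for $d<512k$, and $d^2/k\le2k^{1/2}d^{3/2}$ for $d<4k^3$.

\begin{proof}[Proof of Theorem~\ref{thm:int}(2)]
Let $\cH=\binom{[n]}k[k+1]$. It has more than $\binom{n-1}{k-1}$ edges, and every $(p-1)$-set lies in at most $\frac{k+1}{k-p+1}\binom{n-p+1}{k-p}\le k\binom{n-p+1}{k-p}$ of them.

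Let $\cF\subset\cH$ be non-trivial $(p-1)$-wise-intersecting. Any two edges of $\cF$ share at least $p-2$ vertices. Otherwise, adding an edge that avoids each shared vertex gives at most $p-1$ edges with empty intersection. Fix $F\in\cF$, and for each $T\in\binom F{p-2}$ fix $F_T\in\cF$ with $T\not\subset F_T$. Every edge of $\cF$ contains some such $T$ together with a vertex of $F_T\setminus T$. Therefore $|\cF|\le\binom k{p-2}k^2\binom{n-p+1}{k-p}\le d$.
\end{proof}

\section{Lemmas}
We begin with some classical facts. For $\cF\subset\binom Ub$, let $\partial\cF$ be the family of $(b-1)$-subsets of its members. For $b\le r\le|U|$, let $Q_r(\cF)$ be the proportion of $r$-subsets of $U$ that contain a member of $\cF$. This is non-decreasing in $r$.

\begin{lemma}\label{lem:facts}
Let $\cF,\cG\subset\binom Ub$, where $b\ge1$ and $|U|=u$.
\begin{itemize}
\item[(1)] If $\cF$ is intersecting, then $|\cF|\le|\partial\cF|\le\binom u{b-1}$.
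\item[(2)] If every member of $\cF$ meets every member of $\cG$, then $\min\{|\cF|,|\cG|\}\le\binom u{b-1}$.
\item[(3)] If $u>2b$ and $(Y,Y')$ is a uniformly random pair of disjoint $b$-subsets of $U$, then $\Pr(Y\in\cF,\,Y'\in\cG)\ge Q_b(\cF)Q_b(\cG)-b/(u-b)$.
\item[(4)] If $b\le r\le u$, then $1-Q_r(\cF)\le(1-Q_b(\cF))^{r/b}$.
\item[(5)] If $b<r<u$ and $Q_r(\cF)<\frac{r(r-1)}{u(u-1)}$, then $Q_b(\cF)\le(b/r)^2Q_r(\cF)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is Katona's shadow theorem \cite{Ka}. Part (2) is trivial for $u<2b$, and otherwise follows from Pyber's inequality $|\cF||\cG|\le\binom{u-1}{b-1}^2$ \cite{Py}. Part (3) is the expander mixing lemma for the Kneser graph, whose non-trivial eigenvalues are at most $b/(u-b)$ times the degree in absolute value \cite{Lo79}. Part (4) is due to Bollob\'as and Thomason \cite{BT}.

For (5), assume $\cF\ne\emptyset$ and write $|\cF|=\binom{u-t}{u-b}$ with real $t\in[0,b]$. Lov\'asz's form of the Kruskal--Katona theorem \cite{Lo}, applied to complements, gives
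\[
Q_b(\cF)=\prod_{i=b+1}^u\Bigl(1-\frac ti\Bigr),\qquad Q_r(\cF)\ge\prod_{i=r+1}^u\Bigl(1-\frac ti\Bigr).
\]
The hypothesis forces $t>2$. Hence $Q_b(\cF)/Q_r(\cF)\le\prod_{i=b+1}^r(1-2/i)\le(b/r)^2$.
\end{proof}

We write $X_q$ for the random subset of $X$ that contains each element independently with probability $q$. By Harris's inequality \cite{Ha}, two decreasing functions of $X_q$ have non-negative covariance.

Now let $n>k$ and $\cH\subset\binom{[n]}k$, and put $N=n-k+1$ and $f=\binom n{k-1}$. A \emph{face} is any $(k-1)$-subset $\Phi$ of $[n]$. Its degree $\deg(\Phi)\le N$ is the number of edges containing it. Let $\cH_1$ be the set of edges that contain a face of degree one, and let $\cH_2=\cH\setminus\cH_1$. For each $E\in\cH_1$ choose one vertex $z(E)\in E$ with $\deg(E-z(E))=1$, and call the face $E-z(E)$ \emph{marked}.

The \emph{slack} of a marked face is $0$, and the slack of any other face $\Phi$ is $1-\deg(\Phi)/N$. Let $Z$ be the total slack. The weight of an edge is $\omega(E)=\sum_{v\in E}1/\deg(E-v)$. If each face shares its slack equally among the edges containing it, then $E$ receives
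\begin{equation}\label{eq:zeta}
\zeta(E)=\begin{cases}\omega(E)-1-(k-1)/N,&E\in\cH_1,\\ \omega(E)-k/N,&E\in\cH_2.\end{cases}
\end{equation}
So $\zeta(E)\ge0$ and $\sum_E\zeta(E)\le Z$. The next lemma is a variant of a count in \cite{Cu}. Its second part is essentially the rigidity lemma used in \cite{Hu,WF}.

\begin{lemma}\label{lem:slack}
Suppose that $|\cH|\ge\binom{n-1}{k-1}$. Then $Z\le\frac{n-k}N|\cH_2|$. If $\cH_2=\emptyset$, then $\cH$ is a star.
\end{lemma}
\begin{proof}
We have $f=\frac nN\binom{n-1}{k-1}\le\frac nN|\cH|$, so
\[
\sum_\Phi\Bigl(1-\frac{\deg(\Phi)}N\Bigr)=f-\frac kN|\cH|\le\frac{n-k}N|\cH|.
\]
Each of the $|\cH_1|$ marked faces contributes $(n-k)/N$ to the sum, which gives the bound on $Z$.

If $\cH_2=\emptyset$, then $Z=0$, so every unmarked face has degree $N$. Take $E\in\cH$ and $z=z(E)$, and let $v\in E-z$ and $w\notin E$. The face $E-v$ is unmarked, so $E'=E-v+w$ is an edge. The face $E'-z$ lies in the non-edge $E-z+w$, so it is marked, and $z(E')=z$. Repeating this step shows that every face avoiding $z$ is marked and is completed only by $z$. Hence $\cH$ is a star.
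\end{proof}

For the rest of this section, fix $k,p,d,\vec a$ and $n\ge Ckd^2$ as in Theorem~\ref{thm:main}, and assume that $\cH$ has no $(\vec a,d)$-$\Delta$-system. Let $K$ be a large even absolute constant, and let $C$ be large in terms of $K$. Put
\[
D=Kd,\qquad q=1/D,\qquad\kappa=e^{-D/30}.
\]
The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $K$ or $C$.

\begin{lemma}\label{lem:colour}
Colour the elements of a set independently and uniformly with $D$ colours. Call a colour good if its class contains a member of a given family, and suppose that each colour fails to be good with probability $\phi\le9/10$. Then, among $D/2$ given colours, fewer than $d$ are good with probability at most $\kappa\phi$.
\end{lemma}
\begin{proof}
Any $t$ given colours all fail with probability at most $\phi^t$. Indeed, the failure of the first is a decreasing function of its class, while the conditional probability that the others fail is an increasing function of that class. So the bound follows from Harris's inequality and induction. The probability in the lemma is therefore at most
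\[
\binom{D/2}{d-1}\phi^{D/2-d+1}\le(eK/2)^d(9/10)^{D/2-d}\phi\le\kappa\phi.\qedhere
\]
\end{proof}

Let $1\le a<k$ and let $S$ be a $(k-a)$-set. Put $U=[n]\setminus S$ and $u=|U|$, and let $\cL=\{A\in\binom Ua:S\cup A\in\cH\}$ be the \emph{link} of $S$. For $y\in U$ let $\cL_y=\{A-y:y\in A\in\cL\}$. For an $(a-1)$-set $Y\subset U$ let $\Gamma(Y)=\{y\in U\setminus Y:Y+y\in\cL\}$, so that $|\Gamma(Y)|=\deg(S\cup Y)$. For a family $\cF$ and a set $X\subset U$, put
\[
\phi(\cF,X)=\Pr\bigl((U\setminus X)_q\text{ contains no member of }\cF\bigr).
\]
Adding one vertex to $X$ raises this probability by at most $q$.

\begin{definition}\label{def:error}
Let $A\in\cL$ and $E=S\cup A$.
\begin{itemize}
\item[(1)] A vertex $v\in E$ is light if $\deg(E-v)\le4D$.
\item[(2)] $A$ is open if $\phi(\cL,A)\le4/5$.
\item[(3)] A vertex $y\in\Gamma(Y)$ is useful for $Y$ if $\phi(\cL_y,Y)\le3/4$.
\item[(4)] $A$ is pinned if it is not open and contains exactly one light vertex $x$. In this case $m(A)$ is one plus the number of vertices $y\ne x$ that are useful for $A-x$. Thus $m(A)\le\deg(E-x)$.
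\end{itemize}
The error of the pair $(E,A)$ is
\[
\beta(E,A)=\begin{cases}
1/m(A)-1/\deg(E-x)&\text{if $A$ is pinned with light vertex $x$},\\
1&\text{if $A$ is neither open nor pinned},\\
\kappa\,\phi(\cL,A)&\text{if $A$ is open and contains no light vertex},\\
0&\text{otherwise}.
\end{cases}
\]
\end{definition}

Note that $0\le\beta(E,A)\le\min\{1,\frac54\phi(\cL,A)\}$. For a part $A$ of an edge $E$, these terms always refer to the link of $E\setminus A$. Given an $\vec a$-partition of $E$, call a light vertex \emph{lone} if its part contains no other light vertex.

\begin{lemma}\label{lem:hall}
Let $(A_1,\ldots,A_p)$ be an $\vec a$-partition of $E\in\cH$ in which some part does not contain exactly one light vertex. Then
\[
\sum_{x\ \mathrm{lone}}\frac1{\deg(E-x)}+\sum_{i=1}^p\beta(E,A_i)\ge1.
\]
\end{lemma}
\begin{proof}
Suppose not. Then every part is open or pinned, at least one part is open, and the sum of $1/m(A_i)$ over the pinned parts is less than $1$. So the $t$-th smallest of these numbers $m(A_i)$ exceeds $t$, for every $t$. We can therefore choose greedily, for each pinned part $A_i$ with light vertex $x_i$, a vertex $y_i\notin E$ that is useful for $A_i-x_i$, with all the $y_i$ distinct.

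Colour the vertices outside $E$, other than the $y_i$, randomly with $D$ colours. Let $\cL$ be the link of $E\setminus A_i$. If $A_i$ is open, call a colour good for $A_i$ when its class contains a member of $\cL$. If $A_i$ is pinned, use $\cL_{y_i}$ instead. A colour fails with probability at most $4/5+pq\le9/10$. As $p\kappa<1$, Lemma~\ref{lem:colour} gives a colouring in which every part has at least $d$ good colours.

Assign $d-p+1$ good colours to one open part and one good colour to each other part, using no colour twice. The members found in these classes, with $y_i$ added for pinned parts, are the sets $B_i^j$ of an $(\vec a,d)$-$\Delta$-system. This is a contradiction.
\end{proof}

We next bound the total error in one link. Write
\[
M=\binom u{a-1},\qquad\beta(S)=\frac1M\sum_{A\in\cL}\beta(S\cup A,A),\qquad\epsilon_a=\frac{(a-1)D^2}n+D\kappa.
\]

\begin{lemma}\label{lem:abs}
For every $(k-a)$-set $S$ we have $\beta(S)=O(\epsilon_a)$. If $a=1$, then only open members of $\cL$ have non-zero error.
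\end{lemma}
\begin{proof}
We first show that every $\cL'\subset\cL$ satisfies
\begin{equation}\label{eq:first}
\sum_{A\in\cL'}\phi(\cL,A)\le D|\partial\cL'|.
\end{equation}
Let $W=U_q$. Consider the sets $A\in\cL'$ such that $A\subset W$ and $W\setminus A$ contains no member of $\cL$. They form an intersecting family, of expected size $q^a\sum_{A\in\cL'}\phi(\cL,A)$. The shadow of this family has expected size at most $q^{a-1}|\partial\cL'|$. So Lemma~\ref{lem:facts}(1) gives \eqref{eq:first}.

By \eqref{eq:first}, the open members have total error at most $D\kappa M$. If $a=1$ and $A=\{x\}$ is not open, then $(1-q)^{|\Gamma(\emptyset)|-1}>4/5$, so $x$ is light. Also every $y\in\Gamma(\emptyset)$ is useful, since $\cL_y=\{\emptyset\}$. So $A$ has error $0$.

Now let $a\ge2$, and put $M'=\binom u{a-2}=O((a-1)M/n)$. It suffices to show that the non-open members have total error $O(D^2M')$. Call an $(a-1)$-set $Y$ \emph{closed} if $\phi(\cL,Y)\ge3/4$. Every $(a-1)$-subset of a non-open member is closed.

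Choose disjoint sets $W,R\subset U$ by putting each vertex independently into $W$ with probability $q/2$ and into $R$ with probability $q/2$. Call $Y\subset W$ of size $a-1$ \emph{blocked} if $R$ meets $\Gamma(Y)$ and $(W\cup R)\setminus Y$ contains no member of $\cL$. Let $\pi(Y)$ be the probability that $Y$ is blocked, given $Y\subset W$. Under this conditioning, $(W\cup R)\setminus Y$ is distributed as $(U\setminus Y)_q$.

Two blocked sets $Y,Y'$ cannot be disjoint, since $Y'+y'$ with $y'\in R\cap\Gamma(Y')$ would then be a member inside $(W\cup R)\setminus Y$. By Lemma~\ref{lem:facts}(1), at most $\binom{|W|}{a-2}$ sets are blocked. Taking expectations gives $(q/2)^{a-1}\sum_Y\pi(Y)\le(q/2)^{a-2}M'$, that is,
\begin{equation}\label{eq:second}
\sum_Y\pi(Y)\le2DM'.
\end{equation}
We split the non-open members according to their number of light vertices.

\emph{No light vertex.} If $Y$ is closed and $|\Gamma(Y)|>4D$, then $\pi(Y)\ge3/4-e^{-2}>1/2$. By \eqref{eq:second} there are at most $4DM'$ such sets $Y$. They include the shadow of the members in question, so by \eqref{eq:first} there are at most $5D^2M'$ of these members.

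\emph{One light vertex.} Let $Y$ be closed with $|\Gamma(Y)|\le4D$. Let $J$ be the set of vertices of $\Gamma(Y)$ that are not useful for $Y$, and put $j(Y)=|J|$. Given $Y\subset W$, for each $y\in J$ the event that $y\in R$ and $(W\cup R)\cap J=\{y\}$ has probability $\frac q2(1-q)^{|J|-1}=\Omega(q)$. Given this event as well, $(W\cup R)\setminus(Y\cup J)$ contains a member of $\cL$ with probability at most $1/4$, and a member of $\cL_y$ with probability at most $1/4$. If it contains neither, then $Y$ is blocked. These events are disjoint for different $y$, so $\pi(Y)=\Omega(j(Y)/D)$. By \eqref{eq:second}, the sum of $j(Y)$ over all such $Y$ is $O(D^2M')$.

A pinned member $Y+x$ with light vertex $x$ has $m(Y+x)\ge\max\{1,|\Gamma(Y)|-j(Y)\}$. For a given $Y$ there are at most $|\Gamma(Y)|$ such members, so their total error is at most
\[
\frac{|\Gamma(Y)|}{\max\{1,|\Gamma(Y)|-j(Y)\}}-1\le j(Y).
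\]

\emph{At least two light vertices.} In each such member $A$ fix two light vertices $x_A,x_A'$. Call $A$ \emph{isolated} if $x_A\in R$, $A-x_A\subset W$, and the set $(W\cup R)\setminus A$ contains no member of $\cL$ and misses $\Gamma(A-x_A)\cup\Gamma(A-x'_A)$. By Harris's inequality this has probability at least $(q/2)^a\cdot\frac45(1-q)^{8D}=\Omega((q/2)^a)$.

For $x\in R$, let $\cG_x$ consist of the sets $A-x$ with $A$ isolated and $x_A=x$. By the definition of isolation:
\begin{itemize}
\item for $x\ne y$, the families $\cG_x$ and $\cG_y$ are disjoint, and every member of one meets every member of the other;
\item for fixed $x$, the map $A-x\mapsto A-x-x'_A$ is injective on $\cG_x$, so $|\cG_x|\le\binom{|W|}{a-2}$.
\end{itemize}
If $\sum_x|\cG_x|$ exceeded $3\binom{|W|}{a-2}$, we could group the $\cG_x$ into two families, each larger than $\binom{|W|}{a-2}$. This would contradict Lemma~\ref{lem:facts}(2). So the expected number of isolated members is at most $3(q/2)^{a-2}M'$, and there are $O(D^2M')$ members of this last type.
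\end{proof}

Lemma~\ref{lem:abs} is not enough for an exact result, because $\cH_2$ may be very small. We need a bound that shrinks as $\cH$ approaches a star. Call an $(a-1)$-set $Y\subset U$ \emph{marked} if the face $S\cup Y$ is marked, and then let $z(Y)$ be the only vertex of $\Gamma(Y)$. Let $\sigma(S)$ be the average slack of the $M$ faces containing $S$, and put
\[
\theta(S)=\frac1M\sum_{Y\ \mathrm{marked}}\Pr\bigl((U\setminus(Y+z(Y)))_{1/2}\text{ contains a member of }\cL\bigr).
\]
Both quantities vanish for a full star.

\begin{lemma}\label{lem:rel}
For every $(k-a)$-set $S$ we have $\beta(S)=O\bigl(\epsilon_a(\sigma(S)+\theta(S)+1/f)\bigr)$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(S)$, $\theta=\theta(S)$ and $c_0=10^{-8}$. By Lemma~\ref{lem:abs} we may assume that $\sigma+\theta<c_0$. Let $\nu$ be the proportion of $(a-1)$-subsets of $U$ that are marked, and let $\gamma=1-|\cL|/\binom ua$. Double counting gives
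\begin{equation}\label{eq:gamma}
\gamma=\frac1M\sum_Y\Bigl(1-\frac{|\Gamma(Y)|}N\Bigr)\le\sigma+\nu.
\end{equation}

\emph{Case 1: $\gamma\le1-c_0$.} Put $\xi=\frac1M\sum_{A\in\cL}\phi(\cL,A)$. Let $A$ be a uniformly random $a$-subset of $U$. Given its size, $(U\setminus A)_q$ is a uniformly random subset of $U$. By Chernoff's inequality, this size is less than $n/(3D)$ with probability at most $e^{-n/(10D)}$. Since $\binom ua/M=N/a$, Lemma~\ref{lem:facts}(4) gives
\[
\xi\le\frac Na\bigl(\gamma^{n/(3aD)}+e^{-n/(10D)}\bigr)\le\frac an\Bigl(\gamma+\frac1f\Bigr).
\]
In the last step we used that $n/k$ is large, together with $n/(aD)\ge\sqrt{n/a}$, $n/D\ge k\sqrt{n/k}$ and $n^2f\le(en/k)^{3k}$.

Distinct marked sets $Y$ give distinct members $Y+z(Y)$, and $q\le1/2$. So $\nu-\theta\le\xi$, and \eqref{eq:gamma} gives $\gamma\le\sigma+\theta+\xi$. Therefore $\xi\le\frac{2a}n(\sigma+\theta+1/f)$. This suffices, since $\beta(S)\le\frac54\xi$ for all $a$, and $\beta(S)\le\kappa\xi$ for $a=1$.

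\emph{Case 2: $\gamma>1-c_0$.} Now $\nu>1-2c_0$. If $a=1$, then $\cL$ has a single member, which is not open, so $\beta(S)=0$. Let $a\ge2$ and $h=\lceil n/6\rceil$. Every family $\cF$ of $a$-sets on a ground set of size between $n-k$ and $n$ satisfies
\begin{equation}\label{eq:complete}
Q_{2h}(\cF)\ge Q_h(\partial\cF)/6.
\end{equation}
Indeed, if an $h$-set contains a member of $\partial\cF$, then $h$ further random vertices complete it with probability at least $h/n$. Note also that $|X_{1/2}|\ge2h$ with probability at least $1/2$ when $|X|=n-k$.

Let $\nu_x$ be the proportion of $(a-1)$-sets $Y$ that are marked with $z(Y)=x$, and put $c_1=10^{-3}$. We claim that $\nu_x\ge1-c_1$ for some $x$. If not, we can split $U$ into two sets $X,X'$ so that the $\nu_x$ sum to at least $c_1/2$ on each. Choose disjoint $(a-1)$-sets $Y,Y'$ at random. By Lemma~\ref{lem:facts}(3), they are marked with $z(Y)\in X$ and $z(Y')\in X'$ with probability at least $c_1^2/4-a/N$. Each of the events $z(Y)\in Y'$ and $z(Y')\in Y$ has probability at most $a/N$. So with probability at least $c_1^2/5$, the set $Y$ is marked and $Y'$ lies in a member of $\cL$ disjoint from $Y+z(Y)$.

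Given a marked $Y$, the probability of this last event is at most $Q_h(\partial\cF)$, where $\cF$ is the restriction of $\cL$ to the ground set $U\setminus(Y+z(Y))$. By \eqref{eq:complete}, the term of $Y$ in the definition of $\theta$ is at least $Q_h(\partial\cF)/12$. Hence $\theta\ge c_1^2/60>c_0$, a contradiction.

Fix $x$ with $\nu_x\ge1-c_1$. Let $\cL^-$ be the family of members of $\cL$ avoiding $x$, on the ground set $U-x$. Let $Y$ be a uniformly random $(a-1)$-subset of $U-x$; there are at least $M/2$ such sets. Define
\begin{align*}
\rho&=\Pr(Y\in\partial\cL^-),\\
\tau&=1-\Pr(Y\text{ is marked and }z(Y)=x),\\
\psi&=\Pr\bigl((U\setminus(Y+x))_{1/2}\text{ contains a member of }\cL^-\bigr).
\end{align*}
Then $\tau\le c_1$. If $Y\notin\partial\cL^-$, then $\Gamma(Y)\subset\{x\}$. So either $Y$ is marked with $z(Y)=x$, or $S\cup Y$ has slack at least $1/2$. This and the definition of $\theta$ give
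\begin{equation}\label{eq:psi}
\tau\le\rho+4\sigma,\qquad\psi\le\tau+2\theta.
\end{equation}
In particular $\psi<1/900$. By \eqref{eq:complete}, $Q_h(\partial\cL^-)\le6Q_{2h}(\cL^-)\le12\psi<1/75$. So Lemma~\ref{lem:facts}(5) applies to $\partial\cL^-$ with $r=h$, and gives $\rho\le12(6a/n)^2\psi\le\psi/2$. Now \eqref{eq:psi} yields $\psi\le8(\sigma+\theta)$, whence
\[
\rho=O\bigl((a/n)^2(\sigma+\theta)\bigr),\qquad\tau=O(\sigma+\theta).
\]

If $x$ is the only light vertex of $A\in\cL$ and $|\Gamma(A-x)|=1$, then $A$ has error $0$. We count the other members.
\begin{itemize}
\item At most $\frac Na\rho M$ members avoid $x$.
\item At most $\rho M$ members $A\ni x$ have $|\Gamma(A-x)|\ge2$, since then $A-x\in\partial\cL^-$.
\item The remaining members contain an $(a-1)$-set $T\ni x$ with $|\Gamma(T)|\le4D$. Each such $T$ lies in at least $N/2$ of the $a$-sets through $x$ that are not in $\cL$, and there are at most $\tau M$ of those. So there are at most $2a\tau M/N$ sets $T$, and they lie in at most $8aD\tau M/N$ members.
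\end{itemize}
Since errors are at most $1$, we obtain $\beta(S)=O\bigl(\frac{aD}n(\sigma+\theta)\bigr)$.
\end{proof}

\section{Proofs}
We first prove Theorem~\ref{thm:int}(1), which needs only Lemma~\ref{lem:slack}.

\begin{proof}[Proof of Theorem~\ref{thm:int}(1)]
Put $j=k-p$. If $n\ge4kd^{1/j}$, then $\binom{n-p+1}j\ge\bigl(\frac{n-p+1}j\bigr)^j\ge4^jd\ge2(j+1)d$, so the hypothesis on $d$ holds. Suppose that $|\cH|\ge\binom{n-1}{k-1}$. We show that $\cH_2=\emptyset$.

Let $E\in\cH_2$ and $S\in\binom E{p-1}$. For each $v\in E$ choose an edge $E_v\ne E$ containing $E-v$. The $k+1$ edges $E$ and $E_v$ have empty intersection. Add to them all edges containing $S$. Partition $E$ into $p$ parts, namely $E\setminus S$ and the singletons of $S$. Every edge of our family contains all but at most one of these parts, so the family is $(p-1)$-wise-intersecting. As $d\ge k$, it has at most $d$ edges, since otherwise it would contain a non-trivial subgraph of size $d+1$. Hence $S$ lies in at most $d$ edges.

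Let $\mathcal S$ be the family of $(p-1)$-subsets of edges of $\cH_2$. Then $\binom k{p-1}|\cH_2|\le d|\mathcal S|$. Each $S\in\mathcal S$ lies in $\binom{n-p+1}j\ge2(j+1)d$ faces. At most $(j+1)d$ of them have positive degree, and the others have slack $1$. Therefore
\[
Z\ge\frac{(j+1)d|\mathcal S|}{\binom{k-1}{p-1}}\ge\frac{(j+1)\binom k{p-1}}{\binom{k-1}{p-1}}|\cH_2|=k|\cH_2|.
\]
By Lemma~\ref{lem:slack}, $\cH_2=\emptyset$ and $\cH$ is a star.
\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|\cH|\ge\binom{n-1}{k-1}$ and that $\cH$ is not a star. By Lemma~\ref{lem:slack} and \eqref{eq:zeta},
\begin{equation}\label{eq:start}
|\cH_2|\ge1,\qquad Z\le|\cH_2|,\qquad\sum_{E\in\cH_2}\omega(E)\le\frac nN|\cH_2|.
\end{equation}
We may assume that $a_1\ge\dots\ge a_p$, so that $a_1\ge\max\{2,k/p\}$. For an edge $E$, let $(A_1,\ldots,A_p)$ be a uniformly random $\vec a$-partition of $E$. Two given vertices fall in the same part with probability
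\[
g=\sum_{i=1}^p\frac{a_i(a_i-1)}{k(k-1)}\ge\frac1{2d^2}.
\]
Put $\beta_E=\sum_i\mathbb E\,\beta(E,A_i)$ and $B=\sum_{E\in\cH}\beta_E$. We show that the edges of $\cH_2$ have weight at least $1+g$, up to errors, and then that the errors are small.

\begin{claim}\label{cl:gap}
Every $E\in\cH_2$ satisfies $\omega(E)\ge1+g-10\beta_E$.
\end{claim}
\begin{proof}
Let $T$ be the set of light vertices of $E$. Let $\mathcal O$ be the event that some part does not contain exactly one light vertex, and put $\pi=\Pr(\mathcal O)$. If $|T|\ne p$, then $\pi=1$. If $|T|=p$, view the partition as fixed and $T$ as random. There are $\prod_ia_i$ choices of $T$ with one vertex in each part. There are $\binom{a_1}2\prod_{i\ge3}a_i\ge\frac14\prod_ia_i$ choices with two vertices in $A_1$ and one in each of $A_3,\ldots,A_p$. So $\pi\ge1/5$ in all cases.

If $|T|\le1$, then $\pi=1$, and the first sum in Lemma~\ref{lem:hall} is at most $1/2$ because $E\in\cH_2$. So $\beta_E\ge1/2$, and the claim is trivial.

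Let $|T|\ge2$. Each $x\in T$ shares its part with another light vertex with probability at least $g$, and this event is contained in $\mathcal O$. Hence $\Pr(\mathcal O\text{ holds and }x\text{ is lone})\le\pi-g\le\pi(1-g)$. Averaging Lemma~\ref{lem:hall} over $\mathcal O$ gives $\pi\le\pi(1-g)\omega(E)+\beta_E$. So $(1-g)\omega(E)\ge1-5\beta_E$, and multiplying by $1+g\le2$ proves the claim.
\end{proof}

Let $\cH_1^+$ be the set of edges $E\in\cH_1$ that have a light vertex other than $z(E)$.

\begin{claim}\label{cl:plus}
$|\cH_1^+|\le2Z+2B/g$.
\end{claim}
\begin{proof}
Let $E\in\cH_1^+$, and let $w\ne z(E)$ be light. With probability $g$, the vertices $w$ and $z(E)$ lie in the same part. In that case Lemma~\ref{lem:hall} applies, and its first sum is at most $\omega(E)-1\le\zeta(E)+1/2$. Hence $g/2\le g\zeta(E)+\beta_E$. Summing over $\cH_1^+$ proves the claim.
\end{proof}

Let $S_i$ be a uniformly random $(k-a_i)$-subset of $[n]$, and put $\Theta_i=f\cdot\mathbb E\,\theta(S_i)$.

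\begin{claim}\label{cl:theta}
$\frac{a_i}k\Theta_i\le\frac{a_i}k|\cH_1^+|+B$ for every $i\in[p]$.
\end{claim}
\begin{proof}
For $E\in\cH_1$, take a random $\vec a$-partition and, independently, a random colouring of $[n]\setminus E$ with $D$ colours. Let $\mathcal E_E$ be the event that $z(E)\in A_i$ and the union of the first $D/2$ colour classes contains a member of the link of $E\setminus A_i$. A uniformly random face containing $S_i$ is a uniformly random face, and $\Pr(z(E)\in A_i)=a_i/k$. Hence
\[
\frac{a_i}k\Theta_i=\sum_{E\in\cH_1}\Pr(\mathcal E_E).
\]
An edge of $\cH_1^+$ contributes at most $a_i/k$.

Now suppose that $z(E)$ is the only light vertex of $E$, and fix a partition with $z(E)\in A_i$. If $\mathcal E_E$ occurs, then for some $j\ne i$, fewer than $d$ of the last $D/2$ classes contain a member of the link of $E\setminus A_j$. Otherwise we could use $d-1$ distinct classes among these to complete an $(\vec a,d)$-$\Delta$-system with $b_i=1$. For a given $j$ this has probability at most $\beta(E,A_j)$. Indeed, $A_j$ has no light vertex, so either $\beta(E,A_j)=1$, or $A_j$ is open and Lemma~\ref{lem:colour} applies. Thus $\Pr(\mathcal E_E)\le\beta_E$.
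\end{proof}

Since $\binom n{k-a}\binom{n-k+a}{a-1}=\frac ak\binom kaf$, double counting gives
\[
B=\sum_{i=1}^p\frac{a_i}k\,f\,\mathbb E\,\beta(S_i).
\]
Also $f\cdot\mathbb E\,\sigma(S_i)=Z$. By Lemma~\ref{lem:rel} and Claim~\ref{cl:theta},
\[
B=O\left(\bigl(Z+1+|\cH_1^+|\bigr)\sum_{i=1}^p\frac{a_i}k\epsilon_{a_i}+B\sum_{i=1}^p\epsilon_{a_i}\right).
\]
The two sums satisfy
\[
\sum_{i=1}^p\frac{a_i}k\epsilon_{a_i}\le g\left(\frac{kD^2}n+2d^2D\kappa\right),\qquad\sum_{i=1}^p\epsilon_{a_i}\le\frac{kD^2}n+dD\kappa.
\]
We can make $d^2D\kappa=Kd^3e^{-Kd/30}$ as small as we wish, uniformly in $d$, by choosing $K$ large. We can then make $kD^2/n\le K^2/C$ as small as we wish by choosing $C$ large. Together with Claim~\ref{cl:plus}, this gives
\[
B\le\frac g{100}\bigl(Z+1+|\cH_1^+|\bigr)+\frac B{100}\le\frac g{100}(3Z+1)+\frac{3B}{100}.
\]
By \eqref{eq:start}, $3Z+1\le4|\cH_2|$, so $B\le g|\cH_2|/20$. Claim~\ref{cl:gap} now yields
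\[
\sum_{E\in\cH_2}\omega(E)\ge\Bigl(1+\frac g2\Bigr)|\cH_2|\ge\Bigl(1+\frac1{4d^2}\Bigr)|\cH_2|.
\]
But $n/N=1+(k-1)/N<1+1/(4d^2)$, which contradicts \eqref{eq:start}.
\end{proof}

\end{document}
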